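\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Hitting times for global synchronization]
{Hitting times for global synchronization
in spherical random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

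\begin{document}
\begin{abstract}
Place identical Kuramoto oscillators at $n$ independent uniform points
of $\mathbb S^{d-1}$, and couple pairs in order of increasing distance.
We prove that if $d\ge C\log n/\log\log\log n$, then with high probability
the network is globally synchronizing from the moment it becomes
connected, and stays so at every later time. In these dimensions this
confirms the suggestion of Abdalla, Bandeira, and Invernizzi that
connectivity is the only obstruction to synchronization. More generally,
at edge density $p$ the two properties are equivalent once $d$ is at least
of order $\log(1/p)/\log\log\min\{np,1/p\}$. The best previous result
required $np\ge C\log n$ and $d\ge C\log(1/p)$, which makes the graph a
strong spectral expander. Our range includes graphs whose relative
spectral gap tends to zero.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

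A graph is globally synchronizing if identical Kuramoto oscillators
coupled along its edges converge to a common phase from almost every
initial condition. Such a graph must be connected, but long cycles show
that this is not enough. In the Erd\H{o}s--R\'enyi graph no further
obstruction occurs. Ling, Xu, and Bandeira~\cite{LXB} conjectured that
$G(n,p)$ synchronizes when $np$ is of order $\log n$, and Abdalla,
Bandeira, Kassabov, Souza, Strogatz, and Townsend~\cite{ABKSST} proved
this for $np\ge(1+\varepsilon)\log n$. Jain, Mizgerd, and
Sawhney~\cite{JMS} then showed that, with high probability, every
connected graph in the random graph process is globally synchronizing.
The property is not monotone, so this is stronger than a statement about
the first connected graph.

Abdalla, Bandeira, and Invernizzi~\cite{ABI} took up the problem for the
random geometric graph on $\Sph$. They proved synchronization in two
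regimes, one of which is $np\ge C(\log n)^{10}$ and $d\ge C(\log n)^3$.
They suggested that connectivity is the bottleneck in this model too.
They also asked what happens in lower dimensions, and whether increasing
$p$ helps synchronization~\cite[Section~1.1]{ABI}. The strongest result we
know of is due to Fernandez and Zhu~\cite[Theorem~2.5]{FZ}. For suitable
constants $C$ and $p_0$, they obtain synchronization with high
probability at any given $p\le p_0$ satisfying
\begin{equation}\label{eq:FZ}
 np\ge C\log n,\qquad d\ge C\log(1/p).
\end{equation}

Both conditions in \eqref{eq:FZ} serve to make the graph a strong spectral
expander. The first keeps $p$ a constant factor above the connectivity
threshold. The second cannot be relaxed by a better spectral estimate.
When $d=o(\log(1/p))$ the connection radius tends to zero, and only a
vanishing fraction of the edges cross the equator.

We remove the first restriction and go beyond the second. For all
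$d\ge C\log n/\log\log\log n$, the hitting-time theorem of~\cite{JMS}
holds for the spherical graph. In place of expansion, the proof uses the
positive curvature of the sphere to find a descent direction at every
equilibrium that is far from constant.

\subsection{Model and main results}

Let $d\ge3$, and let $X_1,\ldots,X_n$ be independent samples from the
uniform probability measure $\mu$ on $\Sph$. For $0<p<1$, define
$\tau\in(-1,1)$ by $\Pp\{X_1\cdot X_2\ge\tau\}=p$. Distinct $i,j\in[n]$
are adjacent in $G_d(n,p)$ when $X_i\cdot X_j\ge\tau$. We use one sample
for all $p$, and write $p_{\mathrm{conn}}$ for the least $p$ at which the
graph is connected.

The homogeneous Kuramoto model on a graph $G$ with adjacency matrix $A$ is
\[
 \dot\theta_i=\sum_jA_{ij}\sin(\theta_j-\theta_i),
 \qquad \theta\in(\mathbb R/2\pi\mathbb Z)^n.
\]
It is the negative gradient flow of the energy
$\sum_{i<j}A_{ij}(1-\cos(\theta_i-\theta_j))$. The graph is
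\emph{globally synchronizing} if almost every trajectory converges to a
constant state. A state is \emph{stable} if the energy has zero gradient
and positive semidefinite Hessian there. We call $G$ \emph{benign} if all
its stable states are constant. We use the standard implications
\begin{equation}\label{eq:implications}
 \text{benign}\ \Longrightarrow\ \text{globally synchronizing}
 \ \Longrightarrow\ \text{connected}.
\end{equation}
The first follows from the {\L}ojasiewicz and center-stable manifold
theorems; see~\cite{ABKSST,JMS,MB}.

\begin{theorem}[Hitting time]\label{thm:hitting}
There is an absolute constant $C$ such that, uniformly over
$d\ge C\log n/\log\log\log n$,
\[
 \Pp\{G_d(n,p)\text{ is benign for every }p\in[p_{\mathrm{conn}},1)\}
 \longrightarrow1.
\]
On this event, $G_d(n,p)$ is globally synchronizing exactly when
$p\ge p_{\mathrm{conn}}$.
\end{theorem}

Denser graphs need fewer dimensions. Put
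\[
 d_*(n,p)=\frac{\log(2/p)}{\log\log\bigl(e^e+\min\{np,1/p\}\bigr)}.
\]

\begin{theorem}[All densities]\label{thm:main}
There is an absolute constant $C$ such that the following holds with
probability tending to one, uniformly over $d\ge3$. For every
$p\in(0,1)$ with $d\ge Cd_*(n,p)$, the three properties in
\eqref{eq:implications} are equivalent for $G_d(n,p)$.
\end{theorem}

This lowers the dimension in \eqref{eq:FZ} by an unbounded factor
whenever $p\to0$. For example, if $p=n^{-a}$ with $0<a<1$ fixed, then
dimension of order $\log n/\log\log n$ suffices.

Hu~\cite[Theorem~1.1 and Corollary~1.3]{Hu} proved that, uniformly over
$d\ge3$,
\begin{equation}\label{eq:Hu}
 \Pp\{G_d(n,p)\text{ is connected}\}\longrightarrow\exp(-e^{-t})
 \quad\text{if }np-\log n\to t\in[-\infty,\infty].
\end{equation}
Combined with Theorem~\ref{thm:hitting}, this gives the critical window.

\begin{corollary}[Limiting probability]\label{cor:window}
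If $np-\log n\to t\in[-\infty,\infty]$, then, uniformly over the
dimensions of Theorem~\ref{thm:hitting},
\[
 \Pp\{G_d(n,p)\text{ is globally synchronizing}\}
 \longrightarrow\exp(-e^{-t}).
\]
\end{corollary}

We do not know whether these dimension bounds are optimal. In particular,
our results say nothing about fixed $d$ with $p\to0$.

\subsection{Related work}

The proofs in~\cite{ABKSST,JMS,FZ} require $A$ to be close in operator norm
to a matrix of rank one. McRae~\cite{McRae} recovered the theorem
of~\cite{JMS} from a bound on the condition number of the normalized
Laplacian. These criteria do not apply at the connectivity threshold when
$d=o(\log n)$; see Remark~\ref{rem:gap}.

In low dimension, De Vita, Fern\'andez Bonder, and Groisman~\cite{DFG}
found nonconstant stable states for random geometric graphs on the circle.
De Vita, Groisman, and Huang~\cite{DGH} proved synchronization on
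$\mathbb S^2$ for initial conditions that converge to a smooth profile.

The spectrum of $G_d(n,p)$ was bounded by Liu, Mohanty, Schramm, and
Yang~\cite{LMSY}, and then in~\cite{FZ}, where the sampling error is
$O(\sqrt{np\log n})$. At the connectivity threshold this is comparable to
the mean degree. We keep the decoupling and Gram matrix scheme
of~\cite{FZ}, whose authors credit the decoupling step to Kaushik,
Romberg, and Muthukumar. We replace their matrix Chernoff bound by
symmetrization, as in Rudelson~\cite{Rudelson}, and a count of walks. Our
estimates for pairs of caps use arguments of Hu~\cite[Appendix~A.1]{Hu}.

Summing second variations over the conformal vector fields of a sphere is
a method of Lawson and Simons~\cite{LS}. Xin~\cite{Xin} applied it to
harmonic maps, and Cheng~\cite{Cheng} to the Ginzburg--Landau equation.
We need a quantitative version for a nonlocal energy, in which the state
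is circle-valued, may be discontinuous, and is only approximately
stationary.

\subsection{Proof strategy and organization}

Section~\ref{sec:caps} studies the operator $P$ that averages a function
over a cap. The gradient of a spherical harmonic of degree $\ell$ lies
mostly in degree $\ell-1$, where the eigenvalue of $P$ is larger by a
factor close to $1/\tau$. This gain is the source of instability.

In Section~\ref{sec:sampling}, we approximate $A/(np)$ in operator norm by
the low-degree part of $P$, with an error that tends to zero even at the
connectivity threshold.

Section~\ref{sec:rigidity} is deterministic. It shows that an almost stable
state on the sphere is nearly constant. The test direction is the gradient
of the phase of the local field, which is singular where that field
vanishes. A separate use of stability bounds the integral of the
reciprocal field. This supplies a level at which the singularity can be
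cut off at a cost smaller than the gain.

In Section~\ref{sec:graph}, we transfer this conclusion to the graph. In a
stable state, the vertices whose phases lie outside a suitable quarter
circle form a small set. Small sets induce subgraphs of small spectral
radius, and the equilibrium equations then force this set to be empty.

\section{Dimension-uniform estimates for the cap operator}\label{sec:caps}

The letters $c,C$ denote positive absolute constants. For functions with
values in $\mathbb C$ or $\mathbb C^d$, we use the real inner product
$\ip fg=\re\int\bar f\cdot g\,d\mu$ and its norm $\|\cdot\|$. Operators act
on vector-valued functions coordinatewise. Write
\[
 C_x=\{y:x\cdot y\ge\tau\},\qquad q(x,y)=\mu(C_x\cap C_y),\qquad
 Pf(x)=\frac1p\int_{C_x}f\,d\mu.
\]
The first coordinate $\xi$ of a uniform point has density
$a_d(1-z^2)^{(d-3)/2}$, where $a_d\asymp\sqrt d$. We use the standard bounds
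\begin{equation}\label{eq:cap-mass}
 \mu\{y:|x-y|\le s\}\le s^{d-1},\qquad
 p\le e^{-d\tau^2/2}\quad(\tau\ge0).
\end{equation}

For the classical facts on spherical harmonics used below, see~\cite{AH}.
The operator $P$ acts on the harmonics of degree $\ell$ as a scalar
$\lambda_\ell\in[-1,1]$, with $\lambda_0=1$. Let $f_\ell$ be the component
of $f$ of degree $\ell$. Let $\mathcal P_L$ be the span of the harmonics of
degree at most $L$, let $\Pi_L$ be the projection onto it, and put
$P_L=P\Pi_L$. The dimension $N$ of $\mathcal P_L$ is at most $(d+1)^L$. A
real orthonormal basis $e_1,\ldots,e_N$ of harmonics satisfies
$\sum_se_s(x)^2=N$ for every $x$.

Let $D$ be $(d-1)^{-1/2}$ times the spherical gradient, regarded as a
vector in $\mathbb C^d$. Then $D^*D$ acts in degree $\ell$ as
\[
 \nu_\ell=\frac{\ell(\ell+d-2)}{d-1}\in[\ell,\ell^2].
\]

\begin{lemma}[Eigenvalues]\label{lem:eigen}
Let $Z$ be the first coordinate of a uniform point of $\mathbb S^d$. Then
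\begin{equation}\label{eq:eigen}
 \lambda_1=\E[\xi\mid\xi\ge\tau]
 =\frac{a_d(1-\tau^2)^{(d-1)/2}}{(d-1)p},\qquad
 \lambda_\ell=\lambda_1\E\bigl(\tau+i\sqrt{1-\tau^2}\,Z\bigr)^{\ell-1}
\end{equation}
for $\ell\ge1$. With $\tau_+=\max\{\tau,0\}$, we have
$0\le\lambda_1(\lambda_1-\tau_+)\le1/d$. In particular,
\[
 \sup_{\ell\ge1}|\lambda_\ell|=\lambda_1\le\tau_++d^{-1/2}.
\]
\end{lemma}

\begin{lemma}[Two caps]\label{lem:two-caps}
If $\tau>0$ and $|w|\le1$, then $Pw$ is Lipschitz and
\begin{equation}\label{eq:lipschitz}
 |DPw|\le C(1-\tau^2)^{-1/2}.
\end{equation}
If $p$ is smaller than an absolute constant, then
\begin{equation}\label{eq:overlap}
 q(x,y)\le p\exp\bigl(-c\min\{d,\log(1/p)\}\,|x-y|^2\bigr).
\end{equation}
\end{lemma}

These two lemmas are proved in Appendix~\ref{app:caps}.

\begin{lemma}[Fourth moments]\label{lem:fourth}
Every real $f\in\mathcal P_\ell$ satisfies
$\|f\|_{L^4}\le2\cdot3^{\ell/2}\|f\|$.
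\end{lemma}

\begin{proof}
Extend $f_j$ to a homogeneous polynomial, and let $g$ be a standard
Gaussian vector in $\mathbb R^d$. Gaussian
hypercontractivity~\cite[Chapter~5]{Janson} gives
$\E f_j(g)^4\le9^j(\E f_j(g)^2)^2$. The length and direction of $g$ are
independent, and $\E|g|^{4j}\ge(\E|g|^{2j})^2$. Hence
$\|f_j\|_{L^4}\le3^{j/2}\|f_j\|$. Sum over $j\le\ell$ and apply
Cauchy--Schwarz.
\end{proof}

Let $\tau_0>0$ be a small absolute constant, to be fixed in
Section~\ref{sec:graph}. When $\tau\ge\tau_0$, we will work with a large
parameter $\Lambda$ such that
\begin{equation}\label{eq:scales}
 \tau_0\le\tau\le1-\frac1\Lambda,\qquad d\ge\Lambda^{50},\qquad
 L=\lceil\Lambda^6\rceil,\qquad \eta=e^{-\Lambda^4}.
\end{equation}

\begin{lemma}[Gain from differentiation]\label{lem:gain}
Assume \eqref{eq:scales} with $\Lambda$ sufficiently large. Then
\begin{equation}\label{eq:low-high}
 \lambda_\ell=\tau^\ell\bigl(1+O(\Lambda^{-30})\bigr)\quad(\ell\le L),
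 \qquad
 \ell|\lambda_\ell|\le\eta^{30}\quad(\ell\ge L).
\end{equation}
Thus $P$ is positive definite on $\mathcal P_L$. For $f\in\mathcal P_{L-1}$,
the coordinates of $Df$ lie in $\mathcal P_L$, and
\begin{equation}\label{eq:gain}
 \ip{Df}{P^{-1}Df}\le\Bigl(1-\frac1{2\Lambda}\Bigr)
 \sum_{\ell<L}\frac{\nu_\ell}{\lambda_\ell}\|f_\ell\|^2.
\end{equation}
\end{lemma}

\begin{proof}
The odd moments of $Z$ vanish, and $\E Z^{2j}\le(2j-1)!!\,d^{-j}$.
Expanding the power in \eqref{eq:eigen} gives, for $1\le\ell\le L$,
\[
 \left|\frac{\lambda_\ell}{\lambda_1\tau^{\ell-1}}-1\right|
 \le\exp\Bigl(\frac{L^2}{2\tau_0^2d}\Bigr)-1.
\]
Since $0\le\lambda_1-\tau\le1/(\tau_0d)$, the first estimate follows.

For the second, put $Y=1-Z^2$ and $j=\lceil\Lambda^4\rceil\le d/4$. The
variable $Y$ has the beta distribution with parameters $d/2$ and $1/2$, so
\[
 \E Y^{-j}=\prod_{a=1}^j\frac{d+1-2a}{d-2a}\le2^j.
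\]
Using \eqref{eq:eigen}, $1-\tau^2\ge1/\Lambda$, and $e^{-x}\le(j/x)^j$,
we obtain
\[
 |\lambda_\ell|\le\E e^{-(\ell-1)Y/(2\Lambda)}\le(C\Lambda^5/\ell)^j
 \qquad(\ell\ge2).
\]
For $\ell\ge L$, this gives
$\ell|\lambda_\ell|\le C\Lambda^5(C/\Lambda)^{j-1}\le\eta^{30}$.

The left side of \eqref{eq:gain} is a rotation-invariant Hermitian form in
$f$. By Schur's lemma, different degrees are orthogonal for it. We may
therefore take $f$ to be a homogeneous harmonic polynomial of degree
$1\le\ell<L$. With $\nabla$ the Euclidean gradient, its spherical gradient is
\[
 \nabla f-\ell xf
 =\alpha\nabla f-\ell\Bigl(xf-\frac{|x|^2\nabla f}{2\ell+d-2}\Bigr),
 \qquad \alpha=\frac{\ell+d-2}{2\ell+d-2}.
\]
The two terms on the right are harmonic of degrees $\ell-1$ and $\ell+1$.
Since $\|\nabla f\|^2=\ell(2\ell+d-2)\|f\|^2$, the first carries a fraction
$\alpha$ of the squared norm. Consequently,
\[
 \ip{Df}{P^{-1}Df}
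 =\Bigl(\alpha\frac{\lambda_\ell}{\lambda_{\ell-1}}
  +(1-\alpha)\frac{\lambda_\ell}{\lambda_{\ell+1}}\Bigr)
  \frac{\nu_\ell}{\lambda_\ell}\|f\|^2.
\]
As $1-\alpha\le L/d$, the bracket is
$\tau+O(\Lambda^{-30})\le1-1/(2\Lambda)$.
\end{proof}

\section{Spectral approximation at the connectivity threshold}
\label{sec:sampling}

Put $k=np$ and $Q=A/k$. In this section $n$ is large and
\begin{equation}\label{eq:standing}
 k\ge0.9\log n,\quad\text{and either}\quad k>(\log n)^{10}
 \quad\text{or}\quad d\ge\frac{300\log n}{\log\log\log n}.
\end{equation}
No constant in this section depends on $\tau_0$. An event holds
\emph{with overwhelming probability} if it fails with probability
$O(n^{-100})$.

Let $\mu_n$ be the empirical measure of the sample. For functions on $[n]$,
put $\ip ab_n=n^{-1}\re\sum_i\bar a_i\cdot b_i$, with norm $\|\cdot\|_n$.
A function on the sphere is identified with its restriction to the sample
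when it appears in these expressions. Let
$R\colon\mathcal P_L\to\mathbb C^n$ be the restriction map, so that
\[
 R^*v=\sum_{s=1}^N\Bigl(\frac1n\sum_iv_ie_s(X_i)\Bigr)e_s.
\]

\begin{proposition}[Low-degree approximation]\label{prop:operator}
Suppose that $N=\dim\mathcal P_L\le n^{1/100}$, and put
$\zeta=\sup_{\ell>L}|\lambda_\ell|$. There is an absolute constant $C_0$
such that, with probability $1-O(n^{-40})$,
\[
 \|Q-RPR^*\|\le C_0(\zeta+k^{-1/5}).
\]
\end{proposition}

\subsection{Local counts and empirical averages}

Set $\kappa=\log\log n$ and $\sigma=\exp(-\kappa^{-3}\log n)$.

\begin{lemma}[Degrees and overlaps]\label{lem:local}
With overwhelming probability, the geometric graph on $2n$ independent
uniform points has maximum degree at most $Ck$, and
$\sum_jq(X_i,X_j)\le Ckp$ for every $i$. If $k\le(\log n)^{10}$, then in
addition any two distinct points have $q(X_i,X_j)\le\sigma p$ and at most
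$\kappa^4$ common neighbors.
\end{lemma}

\begin{proof}
Given $X_i$, the variables $q(X_i,X_j)/p$, $j\ne i$, are independent, lie
in $[0,1]$, and have mean $p$ by Fubini's theorem. The same holds for the
edge indicators at $i$. Chernoff's bound proves the first assertion.

Suppose $k\le(\log n)^{10}$. By \eqref{eq:cap-mass} and
\eqref{eq:standing}, some pair is within distance $1/\kappa$ with
probability at most $2n^2\kappa^{-(d-1)}\le n^{-200}$. Every other pair has
overlap at most $\sigma p$, by \eqref{eq:overlap}. Given the locations of
such a pair, it has more than $\kappa^4$ common neighbors with probability
at most $(2k\sigma)^{\kappa^4}\le n^{-\kappa/2}$. Take a union bound over
pairs.
\end{proof}

\begin{lemma}[Empirical averages]\label{lem:empirical}
Let $N\le n^{1/100}$, and let $\mathcal F$ be a deterministic family of at
most $\exp(n^{1/10})$ measurable functions bounded by $n^{1/10}$. With
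overwhelming probability, $|\mu_n(f)-\mu(f)|\le n^{-1/4}$ for all
$f\in\mathcal F$, and
\begin{equation}\label{eq:design}
 \bigl|\mu_n(|f|^j)-\mu(|f|^j)\bigr|\le2n^{-1/4}\|f\|^j
 \qquad(f\in\mathcal P_L,\ j=1,2,4).
\end{equation}
In particular, $\|R\|\le2$.
\end{lemma}

\begin{proof}
By Hoeffding's inequality, each member of $\mathcal F$ fails with
probability at most $4\exp(-cn^{3/10})$. Unit vectors of $\mathcal P_L$ are
bounded pointwise by $\sqrt N$. Applying the same estimate to an
$n^{-1}$-net of them, of size at most $(3n)^{2N}$, gives \eqref{eq:design}.
\end{proof}

\subsection{Random signs and decoupling}

The next bound improves on the usual $\sqrt{\log n}$ loss when the
off-diagonal entries of a Gram matrix are much smaller than its diagonal.
Let $\varepsilon_1,\ldots,\varepsilon_n$ be independent uniform signs.

\begin{lemma}[Signed sums]\label{lem:signs}
Put $m=2\lceil\log n\rceil$. Let $a_1,\ldots,a_n$ be vectors in a real
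Hilbert space whose Gram matrix $\Gamma$ has nonnegative entries. Suppose
that every row sums to at most $\rho$, and that any $m$ entries of a row
sum to at most $b\le\rho$. Then, with overwhelming probability,
\[
 \Bigl\|\sum_i\varepsilon_i\,a_i\otimes a_i\Bigr\|\le C\sqrt{\rho b}.
\]
\end{lemma}

\begin{proof}
The $m$th moment of the norm is at most the expected trace
\[
 \sum_{i_1,\ldots,i_m}\E[\varepsilon_{i_1}\cdots\varepsilon_{i_m}]\,
 \Gamma_{i_1i_2}\Gamma_{i_2i_3}\cdots\Gamma_{i_mi_1}.
\]
Only closed walks with at most $m/2$ distinct labels contribute. Fix $i_1$
and the set of steps that reach a new label, and sum over the labels from
the last step backward. A step to a new label contributes at most $\rho$,
and any other step at most $b$. The moment is therefore at most
$n2^m(\rho b)^{m/2}$. Apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:operator}]
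Put $c_x=\one_{C_x}/p$ and $H_x=(\Id-\Pi_L)c_x$. The kernel
\[
 K(x,y)=\Pi_Lc_x(y)=\sum_s(Pe_s)(x)e_s(y)
\]
is bounded by $N$, and $RPR^*$ has entries $K(X_i,X_j)/n$. Up to a diagonal
matrix of norm at most $N/n$, the difference $Q-RPR^*$ is the matrix $B$
with entries $\one_{\{i\ne j\}}H_{X_i}(X_j)/n$.

Write $Y\prec a$ if $\E(Y-Ca)_+=O(n^{-50})$ for an absolute constant $C$.
All variables below are bounded by $n^{10}$, so this holds whenever
$Y\le Ca$ with overwhelming probability. By Markov's inequality, it is
enough to prove $\|B\|^2\prec\zeta^2+k^{-2/5}$.

Let $X'_1,\ldots,X'_n$ be an independent sample, and put
$T_{ij}=H_{X_i}(X'_j)/n$. The matrix $B$ is four times the average, over
$S\subseteq[n]$, of its restrictions to $S\times S^c$. Each of these blocks
has the law of a submatrix of $T$. By Jensen's inequality, it suffices to
prove
\begin{equation}\label{eq:T-goal}
 \|T\|^2\prec\zeta^2+k^{-2/5}.
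\end{equation}

We also use symmetrization~\cite[Chapter~1]{dlPG} in the following form.
If $y_1,\ldots,y_n$ are conditionally independent given a $\sigma$-field
$\mathcal G$, and $\Phi$ is convex and nondecreasing, then
\begin{equation}\label{eq:symmetrization}
 \E\Phi\Bigl(\Bigl\|\sum_i\bigl(y_i\otimes y_i
 -\E[y_i\otimes y_i\mid\mathcal G]\bigr)\Bigr\|\Bigr)
 \le\E\Phi\Bigl(2\Bigl\|\sum_i\varepsilon_i\,y_i\otimes y_i\Bigr\|\Bigr).
\end{equation}

\begin{enumerate}
\item \emph{The conditional mean.}

The matrix $\Sigma=\E[T^{\mathsf T}T\mid X']$ is the Gram matrix of the
functions $H_{X'_j}/\sqrt n$. It has the same norm as
$n^{-1}\sum_jH_{X'_j}\otimes H_{X'_j}$. The mean of this operator is
$(\Id-\Pi_L)P^2$, which has norm $\zeta^2$. The corresponding signed sum is
a compression of $\sum_j\varepsilon_j\,a_j\otimes a_j$, where
$a_j=c_{X'_j}/\sqrt n$.

The Gram matrix of the $a_j$ has entries $q(X'_j,X'_{j'})/(kp)\le1/k$. On
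the event of Lemma~\ref{lem:local}, its row sums are bounded by $C$. Any
$m$ entries of a row sum to at most $(1+m\sigma)/k$ if
$k\le(\log n)^{10}$, and to at most $m/k$ otherwise. Both bounds are
$O(k^{-4/5})$. Lemma~\ref{lem:signs} and \eqref{eq:symmetrization} give
\begin{equation}\label{eq:Sigma}
 \|\Sigma\|\prec\zeta^2+k^{-2/5}.
\end{equation}

\item \emph{Directions orthogonal to polynomials.}

In this step and the next, $\mathbb R^n$ has its standard inner product.
Let $\Pi'$ be the projection onto the span of the vectors
$\hat e_s=(e_s(X'_j)/\sqrt n)_j$, and put $\Pi''=\Id-\Pi'$. Given $X'$, the
rows $y_i$ of $T$ are independent. Moreover, $\Pi''y_i=\Pi''a_i$, where now
$a_i=(c_{X_i}(X'_j)/n)_j$.

The Gram matrix of these $a_i$ has entries
$k^{-2}\#\{j:X'_j\in C_{X_i}\cap C_{X_{i'}}\}$. On the event of
Lemma~\ref{lem:local}, its row sums are bounded by $C$. Any $m$ entries of
a row sum to at most $(Ck+m\kappa^4)/k^2$ if $k\le(\log n)^{10}$, and to at
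most $Cm/k$ otherwise. Since $m\le Ck$, both bounds are $O(k^{-4/5})$. The
conditional mean of $\sum_i\Pi''y_i\otimes\Pi''y_i$ is $\Pi''\Sigma\Pi''$.
Hence Lemma~\ref{lem:signs}, \eqref{eq:symmetrization}, and
\eqref{eq:Sigma} give $\|T\Pi''\|^2\prec\zeta^2+k^{-2/5}$.

\item \emph{Polynomial directions.}

By Lemmas~\ref{lem:local} and~\ref{lem:empirical}, with overwhelming
probability $\sum_j|T_{ij}|\le CN$ for every $i$, and the Gram matrix of
the $\hat e_s$ is at least $\Id/2$. On this event,
\[
 |\Pi'y_i|^2\le2\sum_s(y_i\cdot\hat e_s)^2\le CN^4/n.
\]
Apply Hoeffding's inequality to each entry of
$\sum_i\varepsilon_i\,\Pi'y_i\otimes\Pi'y_i$ in an orthonormal basis of the
range of $\Pi'$. With overwhelming probability, the norm of this sum is at
most $CN^5n^{-1/2}\log n\le k^{-2/5}$. As in step~(2), we conclude that
$\|T\Pi'\|^2\prec\zeta^2+k^{-2/5}$.
\end{enumerate}

Since $\|T\|^2\le\|T\Pi'\|^2+\|T\Pi''\|^2$, this proves \eqref{eq:T-goal}.
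\end{proof}

\subsection{Vertices of low degree}

Put $\beta=1/20000$, and call a vertex \emph{light} if its degree is less
than $\beta k$. We say that the light vertices are \emph{separated} if no
two of them are adjacent or have a common neighbor. This is the geometric
counterpart of the condition used for the exceptional vertices
in~\cite{JMS}.

\begin{lemma}[Separation of light vertices]\label{lem:light}
For a given $p$ with $k\ge200\log n$, with overwhelming probability there
is no light vertex. Uniformly over $d\ge300\log n/\log\log\log n$, with
probability $1-o(1)$ the light vertices are separated simultaneously for
all $p$ with $0.9\log n\le np\le200\log n$.
\end{lemma}

\begin{proof}
A binomial variable of mean $a$ is at most $b\le a$ with probability at
most $e^{-a}(ea/b)^b$. Thus a given vertex is light with probability at
most $e^{-0.9k}$, which proves the first assertion.

Let $p_-=0.9(\log n)/n$ and $p_+=200(\log n)/n$. A vertex that is light at
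some $p\in[p_-,p_+]$ has degree at most $(\log n)/100$ at $p_-$. By
Lemma~\ref{lem:local}, we need only consider pairs whose caps at $p_-$
overlap in measure at most $\sigma p_-$.

Condition on the locations of such a pair, and possibly on one further
point. The number of remaining points in the union of the two caps is
binomial with mean $(1.8+o(1))\log n$. It is at most $(\log n)/50$ with
probability at most
\[
 n^{-1.8+o(1)}(90e)^{(\log n)/50}\le n^{-1.6}.
\]
Summing over edges and two-edge paths at $p_+$ bounds the remaining failure
probability by $(n^2p_++n^3p_+^2)n^{-1.6}=o(1)$.
\end{proof}

\section{Rigidity of almost stable states on the sphere}
\label{sec:rigidity}

Throughout this section, assume \eqref{eq:scales} with $\Lambda$
sufficiently large. Let $w\colon\Sph\to\mathbb C$ be measurable with
$|w|\le1$. Define its \emph{local field}, the phase of that field, and a
truncated reciprocal by
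\[
 h=Pw,\qquad U=\frac h{|h|},\qquad
 \omega=\frac{\one_{\{|h|\le1/8\}}}{|h|+\eta},
\]
with $U=1$ where $h=0$. By \eqref{eq:lipschitz},
\begin{equation}\label{eq:Dh}
 |Dh|^2\le C\Lambda,
\end{equation}
where we set $Dh=0$ on the null set on which $h$ is not differentiable.

Fix a smooth function $\chi\colon[0,\infty)\to[0,1]$ that vanishes on
$[0,1/2]$ and equals one on $[1,\infty)$. Let $\mathcal D$ be the set of
numbers $2^j\eta\le\sqrt\eta$ with $j\ge0$ an integer, so that
$|\mathcal D|\ge\Lambda^4/2$. For $\delta\in\mathcal D$, put
\[
 \varphi_\delta=\chi(|h|/\delta)\,\frac{\im(\bar U\,Dh)}{|h|}.
\]
This function takes values in $\mathbb R^d$, vanishes where $|h|\le\eta/2$,
and is bounded by $\eta^{-2}$.

We call $w$ \emph{almost stable} if
\begin{align}
 \|\Pi_L(w-U)\|&\le4\mu\{|h|\le\eta\}^{1/2}+\eta^{10},\label{eq:S1}\\
 \ip g{P_Lg}&\le2\int|h|g^2\,d\mu+\eta^{10}
 &&(g\in\{1,\omega\}),\label{eq:S2}\\
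 \ip{U\varphi_\delta}{P_L(U\varphi_\delta)}
 &\le\int|h||\varphi_\delta|^2\,d\mu+\eta^{10}
 &&(\delta\in\mathcal D).\label{eq:S3}
\end{align}

\begin{proposition}[Rigidity]\label{prop:rigidity}
If $w$ is almost stable and $m=\int w\,d\mu$, then $|m|\ge1/3$ and
$\|h-m\|^2\le2\eta^{1/6}$.
\end{proposition}

Fix an almost stable $w$, and put
\[
 \tilde h=P\Pi_{L-1}w,\qquad
 I=\sum_{1\le\ell<L}\nu_\ell\lambda_\ell\|w_\ell\|^2.
\]
By \eqref{eq:low-high} and $1\le\nu_\ell\le\ell^2$ for $\ell\ge1$,
\begin{equation}\label{eq:truncation}
 \|h-\tilde h\|\le\eta^{30},\qquad \|D(h-\tilde h)\|\le\eta^{30},\qquad
 \|h-m\|\le\sqrt I+\eta^{30}.
\end{equation}
Taking $g=1$ in \eqref{eq:S2} gives $\int|h|\,d\mu\ge1/2-\eta^{10}$, and so
\begin{equation}\label{eq:mean}
 |m|\ge\tfrac12-\sqrt I-\eta.
\end{equation}
It therefore suffices to prove that $I\le\eta^{1/6}$.

\subsection{The region of small local field}

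It is essential that the following bound is proportional to $I$, since $I$
may be far smaller than any power of $1/\Lambda$.

\begin{lemma}[A good cutoff level]\label{lem:level}
Every $\delta\in\mathcal D$ satisfies $\mu\{|h|\le\delta\}\le6\delta$.
Some $\delta\in\mathcal D$ satisfies
\begin{equation}\label{eq:level}
 \frac{\mu\{|h|\le\delta\}}\delta\le\frac{C(I+\eta)}{\Lambda^4}.
\end{equation}
\end{lemma}

\begin{proof}
Put $W=\int\omega\,d\mu$. The operator $P_L$ is positive semidefinite and
fixes constants. Since $|h|\omega\le1$, \eqref{eq:S2} gives
\begin{equation}\label{eq:W}
 W^2\le\ip\omega{P_L\omega}\le2W+\eta^{10}.
\end{equation}
Hence $W\le3$, and $\mu\{|h|\le\delta\}\le(\delta+\eta)W\le6\delta$.

We claim that $W\le C(I+\eta)$. This is clear if $I\ge1/100$. Otherwise
$|m|\ge3/8$ by \eqref{eq:mean}. With $v=m/|m|$, we then have
$\re(\bar v(m-h))\ge1/4$ wherever $\omega\ne0$. Also
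$\tilde h-m=P_L\sum_{1\le\ell<L}w_\ell$. Cauchy--Schwarz for the form
$\ip\cdot{P_L\,\cdot}$, together with \eqref{eq:truncation} and
\eqref{eq:W}, yields
\[
 \frac W4\le\ip{v\omega}{m-\tilde h}+\eta^{29}
 \le(2W+\eta^{10})^{1/2}I^{1/2}+\eta^{29}.
\]
This proves the claim. Finally, we have pointwise
\[
 \sum_{\delta\in\mathcal D}\delta^{-1}\one_{\{|h|\le\delta\}}\le4\omega.
\]
Integrating and choosing the smallest summand gives \eqref{eq:level}.
\end{proof}

\subsection{The second variation}

\begin{proof}[Proof of Proposition~\ref{prop:rigidity}]
Take $\delta$ as in \eqref{eq:level}. Put $\psi=iU\varphi_\delta$ and
\[
 J=\ip\psi{Dh}=\int\chi(|h|/\delta)\frac{|\im(\bar U\,Dh)|^2}{|h|}\,d\mu.
\]
We compare $J$ with $I$ in two ways.

\begin{enumerate}
\item \emph{A lower bound from stationarity.}

The function $U_\delta=\chi(|h|/\delta)U$ is Lipschitz. By \eqref{eq:S1}
and Lemma~\ref{lem:level},
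\[
 \|\Pi_L(w-U_\delta)\|\le4\sqrt{6\eta}+\eta^{10}+\sqrt{6\delta}
 \le C\eta^{1/4}.
\]
The function $D^*D\tilde h$ lies in $\mathcal P_L$, has norm at most $L^2$,
and satisfies $\ip w{D^*D\tilde h}=I$. Integration by parts gives
\[
 \ip{DU_\delta}{D\tilde h}=\ip{U_\delta}{D^*D\tilde h}
 \ge I-CL^2\eta^{1/4}.
\]
On the other hand, the chain rule gives
\[
 DU_\delta=\psi+\delta^{-1}\chi'(|h|/\delta)\,U\re(\bar U\,Dh)
\]
almost everywhere. In particular, $|DU_\delta|\le C\eta^{-2}$. Using
\eqref{eq:Dh} and \eqref{eq:truncation}, we find
\[
 \ip{DU_\delta}{D\tilde h}
 \le J+\frac{C\Lambda}\delta\,\mu\{|h|\le\delta\}+C\eta^{28}.
\]
By the choice of $\delta$,
\begin{equation}\label{eq:J-lower}
 J\ge(1-C\Lambda^{-3})I-\eta^{1/5}.
\end{equation}

\item \emph{An upper bound from stability.}

Since $\chi^2\le\chi$, \eqref{eq:S3} gives
$\ip\psi{P_L\psi}\le J+\eta^{10}$. The coordinates of $D\tilde h$ lie in
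$\mathcal P_L$, where $P$ is positive definite. Completing the square and
applying \eqref{eq:gain} to $\tilde h$, we get
\[
 \ip\psi{P_L\psi}
 \ge2\ip\psi{D\tilde h}-\ip{D\tilde h}{P^{-1}D\tilde h}
 \ge2J-2\eta^{28}-\Bigl(1-\frac1{2\Lambda}\Bigr)I.
\]
Therefore
\begin{equation}\label{eq:J-upper}
 J\le\Bigl(1-\frac1{2\Lambda}\Bigr)I+\eta.
\end{equation}
\end{enumerate}

Together, \eqref{eq:J-lower} and \eqref{eq:J-upper} give
$I\le C\Lambda\eta^{1/5}\le\eta^{1/6}$.
\end{proof}

\section{Stable states, synchronization, and hitting times}
\label{sec:graph}

Let $\theta$ be a stable state of $G_d(n,p)$. Write $u_j=e^{i\theta_j}$ and
$z=Qu$. The gradient condition says that $\bar u_jz_j$ is real, and the
diagonal of the Hessian shows that it is nonnegative. Thus
\begin{equation}\label{eq:aligned}
 z_j=|z_j|u_j,\qquad\text{and hence}\qquad
 \Bigl|u_j-\frac y{|y|}\Bigr|\le\frac{2|z_j-y|}{|y|}
 \quad(y\in\mathbb C\setminus\{0\}).
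\end{equation}
The Hessian condition says that, for every real function $\varphi$ on $[n]$,
\begin{equation}\label{eq:hessian}
 \ip{u\varphi}{Q(u\varphi)}_n\le\ip{|z|}{|\varphi|^2}_n.
\end{equation}
Summing over coordinates extends this to $\mathbb R^d$-valued $\varphi$.

For real $g$, add the inequalities for $\varphi=g\cos\theta$ and
$\varphi=g\sin\theta$, and use $2\cos^2x=1+\cos2x$. This gives
\begin{equation}\label{eq:double-angle}
 \ip g{Qg}_n+\ip{gu^2}{Q(gu^2)}_n\le2\ip{|z|}{g^2}_n.
\end{equation}
For $g=1$, this test is standard; see~\cite{LXB,ABKSST}.

\subsection{Removing a small exceptional set}

Represent phases in $(-\pi,\pi]$. We call $\theta$ \emph{confined} if, after
a common rotation of all phases, the set $S=\{j:|\theta_j|>\pi/4\}$
satisfies
\begin{equation}\label{eq:confined}
 \ip v{Qv}_n\le\frac\beta8\|v\|_n^2
 \qquad\text{for every real $v$ supported on $S$}.
\end{equation}

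\begin{lemma}[Confined states are constant]\label{lem:confined}
Suppose that the graph is connected, its light vertices are separated, and
$\beta k>32$. Then every confined stable state is constant.
\end{lemma}

\begin{proof}
Rotate so that \eqref{eq:confined} holds, and put
$f_j=(|\theta_j|-\pi/4)_+$. We first show that
\begin{equation}\label{eq:subharmonic}
 \deg(a)f_a\le4\sum_{j\sim a}f_j\qquad\text{for every vertex }a.
\end{equation}
By reflection, we may assume $\theta_a>\pi/4$. Put
$\gamma=\min\{\theta_a+\pi/2,\pi\}$. For $|x|\le\pi/4$,
\[
 \cos(\gamma-x)\le\cos(\gamma-\pi/4)=-\sin\min\{f_a,\pi/4\}\le-f_a/4,
\]
because $f_a\le3\pi/4$. The cosine is $1$-Lipschitz, so
$\cos(\gamma-\theta_j)\le f_j-f_a/4$ for every $j$. By \eqref{eq:aligned},
\[
 \sum_{j\sim a}\cos(\gamma-\theta_j)=k|z_a|\cos(\gamma-\theta_a)\ge0.
\]
This proves \eqref{eq:subharmonic}.

Let $v$ equal $f$ at vertices that are not light, and zero at light
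vertices. Multiply \eqref{eq:subharmonic} by $v_a$ and sum over $a$:
\[
 \beta k\sum_av_a^2
 \le4v^{\mathsf T}Av+4\sum_{b\text{ light}}f_b\sum_{a\sim b}v_a.
\]
A light vertex $b$ has no light neighbor. Hence \eqref{eq:subharmonic} at
$b$ and Cauchy--Schwarz give
$f_b\sum_{a\sim b}v_a\le4\sum_{a\sim b}v_a^2$. The neighborhoods of light
vertices are disjoint, so \eqref{eq:confined} now yields
\[
 \beta k\sum_av_a^2\le\Bigl(\frac{\beta k}2+16\Bigr)\sum_av_a^2.
\]
Thus $v=0$, and \eqref{eq:subharmonic} at the light vertices gives $f=0$.

All phases therefore lie in $[-\pi/4,\pi/4]$. At a vertex of maximal phase,
the equilibrium equation forces every neighbor to have the same phase.
Connectivity completes the proof.
\end{proof}

\subsection{Every stable state is confined}

Fix $\tau_0=\beta/(48C_0)$, where $C_0\ge1$ is the constant in
Proposition~\ref{prop:operator}. Let $C_*$ be a sufficiently large absolute
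constant, and call $p$ \emph{admissible} if
\[
 k\ge0.9\log n,\qquad d\ge C_*d_*(n,p).
\]
The function $d_*$ is bounded below, so admissibility implies $d\ge cC_*$.
It also implies \eqref{eq:standing} for large $n$, since
$d_*\ge\log n/(4\log\log\log n)$ when $k\le(\log n)^{10}$.

\begin{proposition}[Confinement]\label{prop:confinement}
For each admissible $p$, with probability $1-O(n^{-40})$ every stable state
of $G_d(n,p)$ is confined. The bound is uniform in $d$ and $p$.
\end{proposition}

\begin{proof}
We will use $|S|/n\le2\|u-1\|_n^2$, which holds because $|u_j-1|^2>1/2$
on $S$.

Suppose first that $\tau\le\tau_0$. For $L=0$, the operator $RPR^*$ is the
projection onto constants. By Lemma~\ref{lem:eigen} and
Proposition~\ref{prop:operator}, with the required probability $Q$ is
within $\alpha=\beta/16$ of this projection. If $m$ is the average of $u$,
then $\|z-m\|_n\le\alpha$. Inequality \eqref{eq:double-angle} with $g=1$
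gives $1-2\alpha\le2|m|+2\alpha$, so $|m|\ge1/3$. Rotate so that $m>0$. By
\eqref{eq:aligned}, $\|u-1\|_n\le6\alpha$. For $v$ supported on $S$,
\[
 \ip v{Qv}_n\le(|S|/n+\alpha)\|v\|_n^2
 \le(72\alpha^2+\alpha)\|v\|_n^2\le\frac\beta8\|v\|_n^2.
\]

From now on $\tau>\tau_0$.

\begin{enumerate}
\item \emph{Choice of scales.}

Put $M=\log\min\{k,1/p\}$ and $\Lambda=M^{1/100}$, and define $L$ and $\eta$
by \eqref{eq:scales}. By \eqref{eq:cap-mass},
$\log(1/p)\ge d\tau_0^2/2$. Thus $M$ is as large as we wish once $C_*$ and
$n$ are large. Admissibility gives
\[
 d\ge\frac{C_*\log(1/p)}{2\log M}\ge\sqrt M=\Lambda^{50}.
\]
By \eqref{eq:cap-mass} again, the connection radius $r=\sqrt{2-2\tau}$
satisfies $r\ge p^{1/(d-1)}\ge M^{-4/C_*}$. Hence $1-\tau\ge1/\Lambda$, and
all conditions in \eqref{eq:scales} hold.

Since $M\le\log n$ and $d\le2\tau_0^{-2}\log n$, each of $d$, $N$, and
$1/\eta$ is $n^{o(1)}$. Also $k\ge e^M$. Proposition~\ref{prop:operator} and
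\eqref{eq:low-high} therefore give, with the required probability,
\begin{equation}\label{eq:close}
 \|Q-RPR^*\|\le\eta^{20}.
\end{equation}

\item \emph{A finite family of profiles.}

The set $\mathcal K=\{\Pi_Lw:|w|\le1\}$ is a compact convex subset of the
unit ball of $\mathcal P_L$. Choose a deterministic family $\mathcal W$ of
at most $(3n)^{2N}$ functions with $|w|\le1$ whose projections form an
$n^{-1}$-net of $\mathcal K$. For each $w\in\mathcal W$, form $h$, $m$, $U$,
$\omega$, and $\varphi_\delta$ as in Section~\ref{sec:rigidity}. Let
$\mathcal F$ consist of the functions
\[
 |h-P_Lw|^2,\quad |h-m|^2,\quad \one_{\{|h|\le\eta\}},\quad
 |h|,\quad |h|\omega^2,\quad |h||\varphi_\delta|^2,
\]
together with the products of each $e_s$ with $1$, $\omega$, $U$, and the
coordinates of $U\varphi_\delta$. There are $\exp(n^{o(1)})$ such functions,
each bounded by $n^{o(1)}$.

Work on the intersection of \eqref{eq:close} with the event of
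Lemma~\ref{lem:empirical}. Then $\|Q\|\le5$, and
\begin{equation}\label{eq:coefficients}
 \|R^*g-\Pi_Lg\|\le\sqrt{Nd}\,n^{-1/4}\le\eta^{20}
 \qquad(g\in\{1,\omega,U,U\varphi_\delta\}).
\end{equation}
The rest of the argument is deterministic and applies to every stable state.

\item \emph{The profile of a stable state.}

The support function of $\mathcal K$ is $f\mapsto\mu(|f|)$. By
\eqref{eq:design}, every $f\in\mathcal P_L$ satisfies
\[
 \ip{R^*u}f=\ip u{Rf}_n\le\mu(|f|)+2n^{-1/4}\|f\|.
\]
The separation theorem places $R^*u$ within $2n^{-1/4}$ of $\mathcal K$.
Choose $w\in\mathcal W$ with $\|R^*u-\Pi_Lw\|\le3n^{-1/4}$. Since
$\|h-P_Lw\|\le\eta^{30}$,
\begin{equation}\label{eq:field}
 \|z-h\|_n
 \le\eta^{20}+\|RP(R^*u-\Pi_Lw)\|_n+\|P_Lw-h\|_n\le C\eta^{20}.
\end{equation}
By \eqref{eq:aligned}, it follows that
\begin{equation}\label{eq:phase}
 \|(u-U)\one_{\{|h|\ge\eta/2\}}\|_n\le C\eta^{19}.
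\end{equation}

We check that $w$ is almost stable. First, \eqref{eq:phase} gives
\[
 \|u-U\|_n\le2\mu\{|h|\le\eta\}^{1/2}+C\eta^{19}.
\]
Applying $R^*$ and using \eqref{eq:coefficients} proves \eqref{eq:S1}.

Next, let $g\in\{1,\omega\}$, so that $|g|\le1/\eta$. Since $RPR^*$ is
positive semidefinite, \eqref{eq:close} shows that the second term of
\eqref{eq:double-angle} is at least $-\eta^{18}$. By \eqref{eq:close} and
\eqref{eq:coefficients}, its first term is at least
$\ip g{P_Lg}-C\eta^{18}$. By \eqref{eq:field}, its right side is at most
$2\int|h|g^2\,d\mu+C\eta^{18}$. This proves \eqref{eq:S2}.

Finally, apply \eqref{eq:hessian} to $\varphi_\delta$. By \eqref{eq:phase},
$\|(u-U)\varphi_\delta\|_n\le C\eta^{17}$. With \eqref{eq:close} and
\eqref{eq:coefficients}, this shows that the left side is at least
$\ip{U\varphi_\delta}{P_L(U\varphi_\delta)}-C\eta^{15}$. The right side is
at most $\int|h||\varphi_\delta|^2\,d\mu+C\eta^{16}$. This proves
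\eqref{eq:S3}.

\item \emph{The exceptional set.}

Proposition~\ref{prop:rigidity} and \eqref{eq:field} give $|m|\ge1/3$ and
$\|z-m\|_n^2\le C\eta^{1/6}$. By \eqref{eq:aligned},
$\|u-m/|m|\|_n^2\le C\eta^{1/6}$. After a rotation, therefore,
$|S|/n\le C\eta^{1/6}$.

Let $v$ be real and supported on $S$, and put
$\ell_0=\lceil\Lambda^2\rceil$. For a real unit vector
$f\in\mathcal P_{\ell_0}$, H\"older's inequality, \eqref{eq:design}, and
Lemma~\ref{lem:fourth} give
\[
 \ip{R^*v}f\le\|v\|_n(|S|/n)^{1/4}\mu_n(f^4)^{1/4}
 \le C3^{\ell_0/2}\eta^{1/24}\|v\|_n.
\]
This bounds $\|\Pi_{\ell_0}R^*v\|$. For $\ell_0<\ell\le L$,
\eqref{eq:low-high} gives $\lambda_\ell\le2e^{-\Lambda}$. Hence, by
\eqref{eq:close},
\[
 \ip v{Qv}_n
 \le\bigl(C3^{\ell_0}\eta^{1/12}+8e^{-\Lambda}+\eta^{20}\bigr)\|v\|_n^2
 \le\frac\beta8\|v\|_n^2
\]
for sufficiently large $\Lambda$.
\end{enumerate}

Thus \eqref{eq:confined} holds in both cases.
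\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C=2C_*$. Let $p_{ij}$ be the value of $p$ at which the edge $ij$
appears. By rotational invariance, these variables are uniform on $(0,1)$
and pairwise independent. Let $\mathcal N$ be the set of multiples of
$n^{-5}$ in $(0,1)$. With probability $1-o(1)$, uniformly over $d\ge3$, the
following four statements hold.

\begin{enumerate}
\item We have $np_{\mathrm{conn}}>0.95\log n$, by \eqref{eq:Hu}.

\item The numbers $0$, $1$, and $p_{ij}$ for $i<j$ are pairwise more than
$n^{-5}$ apart. Indeed, there are $O(n^4)$ pairs, each failing with
probability at most $2n^{-5}$.

\item At every admissible $p'\in\mathcal N$, all stable states are
confined. This follows from Proposition~\ref{prop:confinement} and a union
bound.

\item At every admissible $p'\in\mathcal N$, the light vertices are
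separated. This follows from Lemma~\ref{lem:light}, since admissibility
implies \eqref{eq:standing}.
\end{enumerate}

Suppose that $d\ge2C_*d_*(n,p)$ and that $G_d(n,p)$ is connected. By (2),
there is $p'\in\mathcal N$ with $|p-p'|\le n^{-5}$ and
$G_d(n,p')=G_d(n,p)$. By (1), $np'\ge0.9\log n$ and
$d_*(n,p')=(1+o(1))d_*(n,p)$, so $p'$ is admissible. Statements (3) and (4),
with Lemma~\ref{lem:confined}, show that the graph is benign. The remaining
implications are \eqref{eq:implications}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hitting}]
Suppose $np\ge0.9\log n$. If also $1/p\ge0.9\log n$, then
$d_*(n,p)\le2\log n/\log\log\log n$ for large $n$. Otherwise
$d_*(n,p)\le\log(2\log n)$, and the same bound holds. By \eqref{eq:Hu}, this
covers every $p\ge p_{\mathrm{conn}}$ with probability $1-o(1)$. Now apply
Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:gap}
Let $np\asymp\log n$, and let $d=o(\log n)$ lie in the range of
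Theorem~\ref{thm:hitting}. Then $\tau\to1$ by \eqref{eq:eigen}, and
$\Lambda\to\infty$. If $p$ is admissible, \eqref{eq:close} and
\eqref{eq:design} show that, with high probability, the $d+1$ largest
eigenvalues of $A$ are all $(1+o(1))np$. These graphs synchronize whenever
they are connected, although their relative spectral gap tends to zero.
\end{remark}

\appendix
\section{Eigenvalues and pairs of caps}\label{app:caps}

\subsection{Eigenvalues of the cap operator}

\begin{proof}[Proof of Lemma~\ref{lem:eigen}]
Let $G_{\ell,d}$ be the Gegenbauer polynomial of degree $\ell$ for $\Sph$,
normalized by $G_{\ell,d}(1)=1$. The Funk--Hecke formula gives
$\lambda_\ell=\E[G_{\ell,d}(\xi)\mid\xi\ge\tau]$. We use the classical
identities
\begin{gather*}
 \bigl((1-z^2)^{(d-1)/2}G_{\ell,d}'\bigr)'
 =-\ell(\ell+d-2)(1-z^2)^{(d-3)/2}G_{\ell,d},\\
 G_{\ell,d}'=\nu_\ell\,G_{\ell-1,d+2},\qquad
 G_{j,d+2}(z)=\E\bigl(z+i\sqrt{1-z^2}\,Z\bigr)^j.
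\end{gather*}
Integrating the first over $[\tau,1]$ and substituting the other two proves
\eqref{eq:eigen}. In particular, $|\lambda_\ell|\le\lambda_1$ for
$\ell\ge1$, $\lambda_1\ge\tau_+$, and $\lambda_2=\tau\lambda_1$.

Since $G_{2,d}(z)=(dz^2-1)/(d-1)$, Jensen's inequality gives
\[
 d\lambda_1^2\le d\,\E[\xi^2\mid\xi\ge\tau]
 =1+(d-1)\tau\lambda_1\le1+d\tau_+\lambda_1.
\]
Thus $(\lambda_1-\tau_+)^2\le\lambda_1(\lambda_1-\tau_+)\le1/d$.
\end{proof}

\subsection{Differences and intersections of caps}

The reduction to circular arcs and the enclosing cap below are taken
from~\cite[Appendix~A.1]{Hu}. We include the calculations because we need
an upper bound for the symmetric difference, and a wider range of $p$ for
the intersection.

\begin{proof}[Proof of Lemma~\ref{lem:two-caps}]
Let $x,y$ be at geodesic distance $\vartheta\in(0,\pi)$. Project a uniform
point onto the plane they span. The length $\rho$ of the projection
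satisfies $\Pp\{\rho\ge\tau\}=(1-\tau^2)^{(d-2)/2}$, and its direction is
uniform and independent of $\rho$. If $\rho<\tau$, the point lies in neither
cap. Otherwise the caps correspond to two arcs of equal length whose centers
are $\vartheta$ apart. Therefore
\[
 \mu(C_x\mathbin\triangle C_y)\le\frac\vartheta\pi(1-\tau^2)^{(d-2)/2}.
\]
By \eqref{eq:eigen} and $\lambda_1\le1$, we have
$p\ge cd^{-1/2}(1-\tau^2)^{(d-1)/2}$. Hence
$|Pw(x)-Pw(y)|\le C\vartheta\sqrt{d/(1-\tau^2)}$, which proves
\eqref{eq:lipschitz}.

For \eqref{eq:overlap}, we may assume $p<1/2$, so that $\tau>0$. Put
$s=|x-y|$. If $s=2$, the caps are disjoint. Otherwise $C_x\cap C_y$ lies in
the cap with center $(x+y)/|x+y|$ and threshold
$\tau'=\tau/\sqrt{1-s^2/4}$. This cap is null if $\tau'\ge1$. The conditional
mean $\E[\xi\mid\xi\ge\tau]$ increases with $\tau$, so for $\tau'<1$ the
first formula in \eqref{eq:eigen} gives
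\[
 \frac{q(x,y)}p\le\Bigl(\frac{1-\tau'^2}{1-\tau^2}\Bigr)^{(d-1)/2}
 \le\exp\Bigl(-\frac{(d-1)\tau^2s^2}8\Bigr).
\]
It remains to check that $d\tau^2\ge c\min\{d,\log(1/p)\}$. This is clear
if $\tau\ge1/2$. If $\tau<1/2$, Lemma~\ref{lem:eigen} gives
\[
 p\ge\frac{c\,e^{-d\tau^2}}{1+\tau\sqrt d}\ge c\,e^{-2d\tau^2},
\]
so $d\tau^2\ge\frac14\log(1/p)$ when $p$ is sufficiently small.
\end{proof}

\end{document}
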